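\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathcal P}
\newcommand{\FF}{\mathcal F}
\newcommand{\UU}{\mathcal U}
\newcommand{\YY}{\mathcal Y}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\EE}{\mathcal E}
\newcommand{\KK}{\mathcal K}
\newcommand{\RR}{\mathcal R}
\newcommand{\GG}{\mathcal G}
\newcommand{\TT}{\mathcal T}
\newcommand{\hL}{\widehat\Lambda}
\newcommand{\sd}{\mathsf d}
\newcommand{\sz}{\mathsf z}
\newcommand{\sw}{\mathsf w}
\newcommand{\sy}{\mathsf y}
\newcommand{\rp}{\mathrm p}
\newcommand{\rf}{\mathrm f}
\DeclareMathOperator{\diag}{diag}

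\title{Nonuniqueness in monochromatic passive imaging:\\
absorbing media with the same imaginary part of the Green function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In passive imaging one tries to recover a medium from the imaginary part of its Green function on a surrounding surface. For lossless media and one frequency, Agaltsov, Hohage and Novikov proved local uniqueness by a method that excludes absorption. We show that with absorption uniqueness is false. For every wave number we construct two different bounded potentials in a disc whose outgoing Green functions have exactly the same imaginary part on the boundary circle. The potentials have the same absorption, which can be arbitrarily weak and confined to an arbitrarily small disc. They can be taken arbitrarily close to a real potential at which the local uniqueness theorem holds. The result carries over to the acoustic equation. The main tool is a nonlinear Paley--Wiener lemma, which allows us to prescribe infinitely many entries of the transfer matrix of a real, non-radial potential in an annulus.
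\end{abstract}

\section{Introduction}

Passive imaging replaces controlled sources by ambient noise. If the noise is equipartitioned, its cross correlation at two receivers is, frequency by frequency, a multiple of the imaginary part of the Green function. This principle is used in seismology, ocean acoustics and helioseismology; see \cite{GP,BSS,Giz}. After a standard substitution it leads to the problem of finding $v$ in
\begin{equation}\label{schr}
 -\Delta\psi+v(x)\psi=k^2\psi,\qquad x\in\mathbb R^d,
\end{equation}
from $\Im G^+_v(x,y,k)$. Here $G_v^+$ is the outgoing Green function, $k>0$ is fixed, and $x,y$ run over the boundary of a domain $\Omega$ outside of which $v$ vanishes. The full Green function on $\partial\Omega$ determines $v$, also if $v$ is complex \cite{Nov88,Buk,BIY}. So the question is whether passive data on one surface contain as much information as active data.

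Agaltsov, Hohage and Novikov \cite{AHN} found algebraic identities between $\Re G_v^+$ and $\Im G^+_v$ on $\partial\Omega$ and deduced local uniqueness for real $v$. They singled out the exclusion of absorption as an important limitation. Later uniqueness theorems admit absorption, but change the measurements. In \cite{AHN2} the potential is spherically symmetric and the data are taken on two spheres. Novikov \cite{Nov25} measures on a plane, or on a closed analytic surface that does not enclose the medium. M\"uller and Hohage \cite{MH} treat general absorbing potentials in $\mathbb R^3$ with data on two enclosing surfaces. They also give an example of nonuniqueness for one surface. In that example the covariance of the sources is chosen along with the potentials, and the data are not the imaginary part of the Green function. To our knowledge, no counterexample was known for the original problem with absorption.

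In this paper we give such a counterexample for $d=2$ and receivers on a circle, which is the geometry of ocean tomography considered in \cite{BSS,AHN}. It exists at every frequency, and the absorption is known and arbitrarily small. Hence the restriction to real potentials in \cite{AHN} is necessary for the theorem itself.

Our media consist of a small absorbing core inside three lossless annuli, which we call shells. They differ only in the middle shell, where they are related by a Moutard transformation \cite{Mou}, that is, by the planar duality between a conductivity and its reciprocal \cite{Kel}. Dual shells have the same transfer coefficients between regular angular modes of the same sign. For this reason the two media absorb nearly the same power from any boundary source, and the discrepancy decays exponentially in the mode numbers. We cancel it exactly by processes in which the mode number changes sign, once in the middle shell or once in each of the two inner shells. The outer shell keeps the radiated power from spoiling this cancellation.

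Two further ideas have predecessors. Different one-dimensional potentials with equal transmission were used by Daud\'e, Kamran and Nicoleau \cite{DKN} for the Calder\'on problem with data on disjoint sets. Our Lemma~\ref{lem.pw} is a two-dimensional analogue, for small potentials, of the parametrization of compactly supported potentials by entire scattering coefficients \cite{Kor1,Kor2}. Its proof resembles the expansion of Simon's $A$-function \cite{Sim}.

The paper is organized as follows. The results are stated in Section~\ref{sec.main}. In Section~\ref{sec.shell} we construct shells with prescribed transfer matrices. In Section~\ref{sec.rel} we describe the media and express the difference of their data through these matrices. In Section~\ref{sec.proof} we make this difference vanish by a fixed point argument. We end with some conclusions.

\section{Main results}\label{sec.main}

Throughout, $\Omega$ is the unit disc in $\mathbb R^2$. Other radii are covered by scaling. We assume that
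\begin{equation}\label{adm}
 v\in L^\infty(\mathbb R^2,\mathbb C),\qquad \Im v\le0,\qquad v=0\ \text{ outside }\Omega .
\end{equation}
Then there is a unique solution $G_v^+(\cdot,y,k)$ of $(-\Delta+v-k^2)G_v^+=\delta_y$ that satisfies the Sommerfeld radiation condition; see \cite{CK}.

\begin{problem}\label{prob}
Find $v$ from $\Im G^+_v(x,y,k)$, given for all $x,y\in\partial\Omega$ and one $k>0$.
\end{problem}

\subsection{Nonuniqueness for the Schr\"odinger equation}

\begin{theorem}\label{thm.main}
Let $k>0$ and $\varepsilon_0>0$. There exist $r_0,\gamma\in(0,\varepsilon_0)$ and $\vartheta\in(0,\pi/2)$ such that the potential
\[
 v_0=k^2\,\mathbf 1_\Omega-\gamma e^{i\vartheta}\,\mathbf 1_{\{|x|<r_0\}}
\]
has the following property. Every $L^\infty$-neighborhood of $v_0$ contains two potentials $v_+\neq v_-$ satisfying \eqref{adm} such that
\begin{equation}\label{equal}
 \Im G^+_{v_+}(x,y,k)=\Im G^+_{v_-}(x,y,k)\qquad\text{for all }x,y\in\partial\Omega .
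\end{equation}
Moreover, $\Im v_+=\Im v_-=\Im v_0$, and $v_+=v_-$ near $\partial\Omega$.
\end{theorem}

Theorem~\ref{thm.main} is proved in Section~\ref{sec.proof}.

\begin{corollary}\label{cor}
Let $k>0$. Problem~\ref{prob} has at most one solution among the real potentials in some $L^\infty$-neighborhood of $k^2\mathbf 1_\Omega$. Among the potentials satisfying \eqref{adm}, uniqueness fails in every such neighborhood, even if $\Im v$ is known.
\end{corollary}

\begin{proof}
The second statement follows from Theorem~\ref{thm.main}. Let $\GG_v$ be the operator on $\partial\Omega$ with kernel $G_v^+$. For $v=k^2\mathbf 1_\Omega$ it is the Fourier multiplier $(|n|+N_n)^{-1}$, with $N_n$ as in \eqref{Nn} below, so $\Re\GG_v$ is positive and injective. The local uniqueness theorem of \cite{AHN} applies to every real potential with this property. Indeed, its only other hypothesis is that eigenvalues $\zeta$ of a certain operator $T\GG_vT^*$ with equal imaginary parts have equal real parts. They satisfy $(\Re\zeta)^2=\Im\zeta-(\Im\zeta)^2$ by \cite{AHN}, and here $\Re\zeta\ge0$.
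\end{proof}

\begin{remark}
The real parts of the Green functions in \eqref{equal} are different, by \cite{BIY}. Thus, with absorption, no monochromatic relation can determine $\Re G_v^+$ from $\Im G_v^+$ on $\partial\Omega$, even locally.
\end{remark}

\subsection{Nonuniqueness for the acoustic equation}

Let $P_{\rho,\kappa}(\cdot,y,\omega)$ be the outgoing solution of
\[
 \nabla\cdot(\rho^{-1}\nabla P)+\omega^2\kappa P=-\delta_y ,
\]
where the density $\rho$ and the compressibility $\kappa$ are equal to $1$ outside $\Omega$.

\begin{theorem}\label{thm.ac}
For every $\omega>0$ there exist a positive radial $\rho\in W^{2,\infty}(\mathbb R^2)$ and bounded $\kappa_+\ne\kappa_-$, with $\operatorname{ess\,inf}\Re\kappa_\pm>0$ and $\Im\kappa_+=\Im\kappa_-\ge0$, such that $\Im P_{\rho,\kappa_+}=\Im P_{\rho,\kappa_-}$ on $\partial\Omega\times\partial\Omega$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm.main} with $k=\omega$. The lowest Neumann eigenvalue $-E$ of the operator $-\Delta-\gamma\cos\vartheta\,\mathbf 1_{\{|x|<r_0\}}$ in $\Omega$ is negative. Let $h$ be the positive radial eigenfunction with $h=1$ on $\partial\Omega$, extended by $1$. Put $\rho=h^{-2}$, and define $\kappa_\pm$ in $\Omega$ by
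\[
 \omega^2\rho\kappa_\pm=E+i\gamma\sin\vartheta\,\mathbf 1_{\{|x|<r_0\}}-(v_\pm-v_0),
\]
where $\|v_\pm-v_0\|_\infty<E/2$. Then $v_\pm=\rho^{1/2}\Delta\rho^{-1/2}+\omega^2(1-\rho\kappa_\pm)$. Hence $P_{\rho,\kappa_\pm}(x,y,\omega)=\rho^{1/2}(x)G^+_{v_\pm}(x,y,\omega)\rho^{1/2}(y)$.
\end{proof}

\paragraph*{Notation.}
Sequences are indexed by $\mathbb Z$, and $a\cdot b=\sum a_nb_n$. All matrices $K$ below are \emph{even}: $K(-n,-m)=K(n,m)$. We therefore often specify only half of the entries. A matrix is \emph{bounded} if $\sup_n\sum_m|K(n,m)|<\infty$, and this is the matrix norm unless another is named. We put
\[
 \PP=\{(n,m):nm>0\},\qquad \FF=\mathbb Z^2\setminus\PP,\qquad \FF^\uparrow=\{(n,m)\in\FF:|n|\le|m|\},
\]
and write $K=K^\rp+K^\rf$ for the parts of $K$ supported in $\PP$ (sign preserving) and in $\FF$ (sign flipping). For $0<\sigma<1$, $\mathfrak B_\sigma$ is the Banach algebra of matrices with norm $\sum_p\sigma^{-|p|}\sup_m|K(m+p,m)|$. Finally, $\hat c(\nu)=\int_0^1c(s)e^{-\nu s}\,ds$.

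\section{Shells with prescribed transfer matrices}\label{sec.shell}

\subsection{Transfer matrices}

Put $s=-\ln|x|$ and let $\theta$ be the polar angle. In $\Omega$, that is, for $s>0$, equation \eqref{schr} becomes
\[
 \Delta u=Wu,\qquad W=e^{-2s}(v-k^2),
\]
where from now on $\Delta=\partial_s^2+\partial_\theta^2$. We write $u=\sum u_n(s)e^{in\theta}$. Fix a number $s_*$. Where $W=0$, the mode $u_n$ is a combination of
\[
 e_n^z=e^{-|n|(s-z)}\qquad\text{and}\qquad g_n^z=\frac{e^{|n|(s-z)}}{2|n|}\quad(n\ne0),\qquad g_0^z=s-s_* .
\]

A \emph{shell} on $[z,z+1]$ is a function $W=\sum W_p(s)e^{ip\theta}$ with real $W_p=W_{-p}$ supported in $[z,z+1]$ and $\|W\|_R:=\sum R^{|p|}\|W_p\|_\infty<\infty$. We describe the Cauchy data of a solution on the two sides by
\[
 u_n=a_n^*e_n^{z+1}+b_n^*g_n^{z+1}\quad(s\ge z+1),\qquad u_n=a_ne_n^{z+1}+b_ng_n^{z-1}\quad(s\le z).
\]
With $e_n=e_n^{z+1}$ and $g_n=g_n^{z+1}$, variation of constants gives
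\begin{gather}
 u_n(s)=a_n^*e_n(s)+b_n^*g_n(s)+\int_s^{z+1}\frac{\sinh n(s'-s)}{n}(Wu)_n(s')\,ds',\label{volt}\\
 a_n=a_n^*+\int g_n(Wu)_n\,ds,\qquad b_n=e^{-2|n|}\Big(b_n^*-\int e_n(Wu)_n\,ds\Big).\notag
\end{gather}
For the unknowns $u_n/e_n$, \eqref{volt} is a Volterra system whose kernel coupling $n$ to $n-p$ is bounded by $e^{|p|}\|W_p\|_\infty$. It has a unique bounded solution for bounded data. If $R\ge e/\sigma$, we obtain the \emph{transfer matrix}
\[
 a=Aa^*+Bb^*,\qquad b=Ca^*+Db^*,
\]
whose blocks are analytic functions of $W$ with values in $\mathfrak B_\sigma$. For $W=0$ the blocks are $(1,0,0,D^0)$, where $D^0=\diag e^{-2|n|}$. Their linear parts have the $(n,m)$ entries
\begin{equation}\label{lin}
\begin{aligned}
 \dot A&=\int g_nW_{n-m}e_m\,ds,&\dot B&=\int g_nW_{n-m}g_m\,ds,\\
 \dot C&=-e^{-2|n|}\int e_nW_{n-m}e_m\,ds,\qquad&\dot D&=-e^{-2|n|}\int e_nW_{n-m}g_m\,ds .
\end{aligned}
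\end{equation}

\subsection{A nonlinear Paley--Wiener lemma}

Let $z=0$. For $m\in\mathbb R$ let $u^m$ be the solution that equals $e^{m(i\theta-s)}$ for $s\ge1$. Its modes are indexed by $n\in m+\mathbb Z$ and are found from the same Volterra system. Put
\[
 I^\pm(n,m)=\int_0^1e^{\pm ns}(Wu^m)_n\,ds .
\]
Then, for $s\le0$ and $n\ne0$,
\begin{equation}\label{outer}
 u^m_n(s)=\delta_{nm}e^{-ms}+\frac{I^+(n,m)e^{-ns}-I^-(n,m)e^{ns}}{2n}.
\end{equation}
The case $n=0$ is obtained by continuity in $m$, with $n-m$ fixed.

\begin{lemma}\label{lem.pw}
Let $R\ge e$. There are analytic maps $W\mapsto c$ and $W\mapsto d$ from a neighborhood of zero in the Banach space of shells on $[0,1]$ into the same space, both of the form $W+O(\|W\|_R^2)$, such that
\[
 I^-(n,m)=\hat c_p(n+m),\qquad I^-(n,m)-I^+(n,m)=\hat d_p(n+m)-\hat d_p(-p)
\]
whenever $p=n-m$ is a nonpositive integer. In particular, both maps have analytic inverses near zero.
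\end{lemma}

\begin{proof}
Iterate \eqref{volt} and use $n^{-1}\sinh nt=\frac12\int_{-t}^te^{n\tau}d\tau$. The term of order $r$ in $I^\pm$ is the sum over $p_1+\dots+p_r=p$ of
\[
 \int\prod_{i=1}^rW_{p_i}(s_i)\,\exp\Big(\pm ns_1+\sum_{i<r}n_i\tau_i-ms_r\Big)\prod_{i<r}\frac{d\tau_i}2\,\prod_{i\le r}ds_i .
\]
Here $0<s_1<\dots<s_r<1$, $|\tau_i|<s_{i+1}-s_i$ and $n_i=m+p_{i+1}+\dots+p_r$. Put $\nu=n+m$. Then $2n_i=\nu+q_i$, where $q_i$ is independent of $\nu$ and $|q_i|\le\sum_l|p_l|$. The exponent equals
\[
 -\nu\xi_\pm+\tfrac12\Big(p(s_r\pm s_1)+\sum q_i\tau_i\Big),\qquad \xi_\pm=\tfrac12\Big(s_r\mp s_1-\sum\tau_i\Big)\in[0,1].
\]
Since $p\le0$, its second term is at most $\frac12(p+\sum|p_l|)(s_r-s_1)\le\sum p_l^+$, where $p_l^+=\max(p_l,0)$.

For $r\ge2$ use $\xi_\pm$ as a variable in place of $\tau_1$. The integral becomes the Laplace transform at $\nu$ of a real function on $[0,1]$, which is independent of $\nu$ and bounded by $e^{\sum p_l^+}\prod\|W_{p_l}\|_\infty$. Now $\sum|p_l|=|p|+2\sum p_l^+$, so that
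\[
 R^{|p|}e^{\sum p_l^+}\le R^{\sum|p_l|}.
\]
Thus these functions, extended evenly in $p$, define $r$-linear maps of norm at most $2$ on the space of shells.

The terms with $r=1$ are $\hat W_p(\nu)$ for $I^-$ and a constant for $I^+$. Summing over $r$ we obtain $I^-=\hat c_p(\nu)$ and $I^--I^+=\hat d_p(\nu)-\mathrm{const}$. The constant is found by taking $n=0$, where $I^+=I^-$ and $\nu=-p$.
\end{proof}

The point of the lemma is that $c$ and $d$ lie in the same space as $W$. Prescribing transfer coefficients is thereby reduced to a \emph{linear} moment problem, whose exponential cost is paid only once.

\begin{lemma}\label{lem.mom}
Let $\nu_1,\dots,\nu_r$ be distinct integers in $[-N,N]$, $r\le N-2$, and let $y\in\mathbb R^r$. There is a real Lipschitz function $\varphi$ on $\mathbb R$, supported in $[0,1]$ and linear in $y$, such that
\[
 \hat\varphi(\nu_i)=y_i,\qquad\hat\varphi'(\nu_1)=0,\qquad\|\varphi\|_\infty+\|\varphi'\|_\infty\le C^N\max|y_i| .
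\]
Here $\hat\varphi'=d\hat\varphi/d\nu$, and $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $b$ be the $N$-fold convolution of $N\mathbf 1_{[0,1/N]}$. Then $\|b^{(j)}\|_\infty\le N(2N)^j$ for $j\le N-1$. On $[-N,N]$ we have $\hat b\ge e^{-N}$ and $|\hat b'|\le\hat b$. Let $P=\sum P_j\nu^j$ be the polynomial of degree at most $r$ for which $P\hat b$ satisfies the interpolation conditions. Since $\prod_{j\ne i}|\nu_i-\nu_j|\ge2^{1-r}(r-1)!$, the Lagrange--Hermite formula gives $|P|\le C^N\max|y_i|$ on the circle $|\nu|=2N$. Hence $|P_j|\le C^N(2N)^{-j}\max|y_i|$, and $\varphi=\sum P_jb^{(j)}$ has the required properties.
\end{proof}

\subsection{Dual shells}

For an integer $J\ge0$ put
\[
 \UU_J=\{(n,m)\in\PP:|n|+|m|>3|n-m|+J\},\qquad \PP_J=\{(n,m)\in\PP\setminus\UU_J:|n|\le|m|\}.
\]
We shall have no control over the entries in $\UU_J$. On this set $|n|$ and $|m|$ exceed $J/2$ and differ by a factor less than $2$.

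\begin{proposition}\label{prop.dual}
There are an absolute constant $C_0\ge2$ and, for each $\sigma\in(0,\frac12]$, a number $\lambda(\sigma)\in(0,\sigma/10]$ with the following property. Let $T$ be a real matrix supported in $\FF\cup\PP_J$, with $T(n,0)=0$ for $n\neq0$ and
\[
 |T(n,m)|\le\tau\lambda(\sigma)^{\max(|n|,|m|)} .
\]
If $C_0^J\tau$ is small, there are shells $W^\pm$ on $[z,z+1]$ with $\|W^\pm\|_{e/\sigma}=O(C_0^J\tau)$ whose transfer matrices $(A\pm A',B\pm B',C\pm C',D\pm D')$ satisfy:
\begin{enumerate}
\item[(i)] On nonzero indices, $A,D,B',C'$ are supported in $\PP$, and $A',D',B,C$ in $\FF$. Both shells carry constants to constants, and for both $b_0^*=0$ implies $b_0=0$.
\item[(ii)] $A'=T^\rf$, and $C'=T$ on $\PP_J$.
\item[(iii)] Up to $O(C_0^{2J}\tau^2)$ in $\mathfrak B_\sigma$, we have $(A,B,C,D)=(1,0,0,D^0)$ and $(A',B',C',D')=(\dot A,\dot B,\dot C,\dot D)$. Here $\dot A=T^\rf$ and $\dot D=-D^0\dot A^\top$. The matrix $\dot C$ is supported in $\PP$ and equals $T$ on $\PP_J$, and $(D^0)^{-1}\dot C$ is symmetric. Finally, $\dot B(0,0)=2(z-s_*)T(0,0)$, and all other entries of $\dot B$ outside $\UU_J$ vanish.
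\end{enumerate}
The implied constants do not depend on $J$ and $\tau$. For fixed $J$ and $\tau$, entrywise convergence of $T$ implies norm convergence of $W^\pm$.
\end{proposition}

\begin{proof}
By translation we may take $z=0$.

\textit{Step 1: the shell $W^+$.} Let $p\le0$. Apply Lemma~\ref{lem.mom} with $N=3|p|+J+3$ to the nodes $\nu\equiv p\pmod 2$, $|\nu|\le3|p|+J$, with $\nu_1=p$. Writing $n=(\nu+p)/2$ and $m=(\nu-p)/2$, prescribe
\[
 \hat\varphi_p(\nu)=\frac{e^{|n|-m}\,T(n,m)}{\max(1,2n)}\quad(m\ge0),\qquad \hat\varphi_p(\nu)=0\quad(m<0).
\]
Put $c_p=c_{-p}=-\varphi_p'-p\varphi_p$, so that $\hat c_p(\nu)=-(\nu+p)\hat\varphi_p(\nu)$. Since $|p|\le2\max(|n|,|m|)$, we have
\[
 \|c_p\|_\infty\le C_0^{|p|+J+1}\tau\lambda(\sigma)^{|p|/2}
\]
with an absolute constant $C_0\ge 2$. Take $R=e^4/\sigma$ and $\lambda(\sigma)=(2C_0R)^{-2}$. Then $\|c\|_R=O(C_0^J\tau)$, and $c$ depends continuously on $T$ by dominated convergence. Lemma~\ref{lem.pw} yields a shell $W^+=c+O(\|c\|_R^2)$ with
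\begin{equation}\label{Iminus}
 I^-(n,m)=-2n\,\hat\varphi_p(n+m),\qquad p=n-m\le0 .
\end{equation}

\textit{Step 2: a positive solution.} Let $h=u^0$. It is real, even in $\theta$, and equal to $1$ for $s\ge1$. Let $(a,b)$ be its outer data. By \eqref{outer}, \eqref{Iminus} and $T(n,0)=0$, we have $a_n=0$ for $n\ne0$. By \eqref{Iminus}, $I^-(0,m)=0$ for $m\ge0$. So the block $C^+$ of the transfer matrix of $W^+$ has vanishing row $0$.

Consider the solution with inner data $a^*_n=\delta_{nm}$, $b^*=0$. Its Wronskian $\sum_n(h_n\partial_su_n-u_n\partial_sh_n)$ with $h$ is independent of $s$ and vanishes at $s=1$. At $s=0$ it equals $-\sum_ne^{2|n|}b_nA^+(n,m)$. Since $A^+$ is invertible, $b=0$. Thus $h$ is constant on both sides of the shell.

By \eqref{volt}, $h-1$ and $\nabla h$ have norm $O(\|c\|_R)$ with weight $R/e^3=e/\sigma$. Therefore
\[
 W^-:=h\,\Delta h^{-1}=-W^++2|\nabla h|^2/h^2=-c+O(\|c\|_R^2)
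\]
is a shell for this weight. It has the solution $1/h$. Taking Wronskians with $h^{\pm1}$ gives the last assertion of (i).

\textit{Step 3: duality.} If $\Delta u=W^+u$ on the $(s,\theta)$-plane, the equations
\[
 \partial_s(hu^\sharp)=i(h\,\partial_\theta u-u\,\partial_\theta h),\qquad\partial_\theta(hu^\sharp)=-i(h\,\partial_su-u\,\partial_sh)
\]
are compatible, and $\Delta u^\sharp=W^-u^\sharp$. This is the Moutard transformation. Where $h$ is constant, it fixes $e^{n(i\theta-s)}$ and changes the sign of $e^{n(i\theta+s)}$, up to additive constants.

Let $u=u^m$ with $m\notin\mathbb Z$, and normalize $u^\sharp=u$ for $s\ge1$. The function $h\,(u^\sharp(s,\theta+2\pi)-e^{2\pi im}u^\sharp(s,\theta))$ is constant, hence zero. So $u^\sharp$ is the solution $u^m$ for $W^-$, and no additive constant occurs for $s\le0$. By \eqref{outer}, passing from $W^+$ to $W^-$ preserves $I^+$ and changes the sign of $I^-$. By continuity this holds for all real $m$.

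For integer $m$ the function $e^{-ms}$ is a multiple of $e_m$ if $m\ge0$, and of $g_m$ if $m<0$. Together with evenness this proves (i). For $m\ge0$ and $n\le m$, the half-difference of the two expressions \eqref{outer} is $\hat\varphi_p(n+m)e^{ns}$, also for $n=0$. Hence
\[
 A'(n,m)=e^{m-|n|}\hat\varphi_p(n+m)\quad(n\le0),\qquad C'(n,m)=2ne^{m-n}\hat\varphi_p(n+m)\quad(n>0),
\]
which is (ii).

\textit{Step 4.} Since $W^\pm=\pm c+O(\|c\|_R^2)$, the expansion in (iii) holds with the matrices \eqref{lin} for $W=c$. Their entries are multiples of $\hat c_p(\pm|n|\pm|m|)$, where $p=-|n-m|$, and each factor $g_0$ brings in one more derivative of $\hat c_p$. We have $\hat c_p(\pm p)=0$. For $p<0$ the zero at $p$ is double, and $\hat c_0''(0)=0$. The stated values follow from these facts and the choice of $\hat\varphi_p$ at the nodes.
\end{proof}

For a shell on $[0,1]$ write the scaled Dirichlet trace $U_n=e^{-|n|}u_n(0)$ as $U=Fa^*+F^-b^*$. The matrices $F$ and $F^-$ are bounded.

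\begin{proposition}\label{prop.bd}
Let $T$ be real, supported in $\{|m|>2|n|\}$, and $|T(n,m)|\le\tau\lambda(\frac12)^{|m|}$ with $\tau$ small. There is a shell on $[0,1]$ of norm $O(\tau)$, depending continuously on $T$ as above, such that $F(n,m)=T(n,m)$ for $|m|>2|n|$.
\end{proposition}

\begin{proof}
Argue as in Step 1 with $J=0$ and with $d$ in place of $c$. Prescribe $\hat\varphi_p(n+m)=e^{|n|-m}T(n,m)$ for $m>2|n|$, and zero at the other nodes. Since $\hat d_p(-p)=0$, Lemma~\ref{lem.pw} and \eqref{outer} give $u_n^m(0)=\hat\varphi_p(n+m)$ for $p<0$.
\end{proof}

\section{Derivation of the relations between the two media}\label{sec.rel}

\subsection{The media}\label{sec.media}

Put
\[
 \lambda=\lambda(\tfrac12),\qquad\mu=\lambda\cdot\lambda(\tfrac\lambda2),\qquad w_n=\frac{\mu^{|n|}}{1+|n|}.
\]
Then $\lambda\le1/20$ and $\mu\le\lambda^2/20$. Choose $\eta>0$ with
\begin{equation}\label{eta}
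 (e^2\eta)^{1/4}\le\min\big(\mu/2,\;C_0^{-12},\;\varepsilon_0\big).
\end{equation}
We use shells number $0,1,2$ on the intervals $[z_i,z_i+1]$, where $z_0=0$, $e^{-z_1}=\eta^4$ and $e^{-z_2}=\eta^5$. We set $s_*=z_2+1$ and $r_0=\mu^{1/2}e^{-s_*}$. The potentials $v_\pm$ are obtained from $v_0$ by adding $e^{2s}$ times these shells. Shells $0$ and $2$ are the same in both media, and shell $1$ is a dual pair $W^\pm$.

Denote the data of shell $i$ by $a_i,b_i,a_i^*,b_i^*$; from now on this subscript numbers the shell. Since $W=0$ between the shells,
\begin{equation}\label{gap}
 a_1=\Lambda_0a_0^*,\qquad b_0^*=\hL_0b_1,\qquad a_2=\Lambda a_1^*,\qquad b_1^*=\hL b_2,
\end{equation}
where
\[
 \Lambda=\diag\eta^{|n|},\qquad\hL=\diag(e^2\eta)^{|n|},\qquad\Lambda_0=\Lambda^4,\qquad\hL_0=\diag(e^2\eta^4)^{|n|}.
\]

The core is radial, with $W=-\gamma e^{i\vartheta}e^{-2s}$. Regularity at the origin therefore means $b_2^*=\varrho a_2^*$ with a diagonal matrix $\varrho$. The Volterra equation for the regular solution gives, uniformly in $n$,
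\begin{equation}\label{rho}
 \varrho_n=\tfrac12\gamma e^{i\vartheta}r_0^2\,w_n\,(1+O(\gamma)),\qquad\gamma\to0 .
\end{equation}
We put $\beta=\Im\varrho$.

The field generated by a source density $f=\sum f_ne^{in\theta}$ on $\partial\Omega$ satisfies
\begin{equation}\label{Nn}
 -\partial_su_n(0)+N_nu_n(0)=f_n,\qquad N_n=-k\,H_n^{(1)\prime}(k)/H_n^{(1)}(k).
\end{equation}
We use the following standard facts on Hankel functions \cite[Ch.~10]{NIST}. First, $N_n=N_{-n}\sim|n|$. Second, $\Re N_n>0$, since $|H_n^{(1)}|$ is decreasing. Third,
\[
 Q_n:=-\Im N_n=\frac2{\pi|H_n^{(1)}(k)|^2}>0
\]
decays faster than every exponential.

\subsection{A formula for the data}

The \emph{lossless problem} is the problem in $0<s<s_*$ with $\Re N_n$ in place of $N_n$ in \eqref{Nn} and with prescribed $b_2^*$. Let
\[
 \KK:\big((e^{|n|}f_n),\,b_2^*\big)\mapsto(U,a_2^*)
\]
be its solution operator. Without shells the modes decouple, and the equations for the coefficients are boundedly invertible in $\ell^\infty$. This persists for small shells, so $\KK$ is a real bounded matrix. Put
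\[
 \widetilde Q=\diag(e^{2|n|}Q_n),\qquad\RR=i\widetilde Q\oplus\varrho,\qquad\KK^c=(1-\KK\RR)^{-1}\KK .
\]
The inverse exists if $\gamma$ and the shells are small, because $|n|+N_n\ne0$. We identify $\GG_v$ with its matrix in the Fourier basis.

\begin{lemma}\label{lem.data}
Let $(f_n)$ be real and finitely supported. Let $o=(U,a_2^*)$ belong to the lossless solution with source $f$ and $b_2^*=0$. Then
\begin{equation}\label{data}
 \Im(f\cdot\GG_vf)=o\cdot(\Im\RR)\,o+\Im\big[(\RR o)\cdot\KK^c(\RR o)\big].
\end{equation}
\end{lemma}

\begin{proof}
Let $u$ be the lossless solution and $\tilde u$ the true field, with output $\tilde o$. Both are $H^2$ solutions of boundary value problems in the disc, so their coefficients are bounded. The field $\tilde u$ solves the lossless problem with the additional input $\RR\tilde o$. Hence $\tilde o=o+\KK\RR\tilde o$, that is, $\tilde o=o+\KK^c\RR o$. Equating the Wronskians of $u$ and $\tilde u$ at $s=0$ and $s=s_*$ gives $f\cdot(\tilde u(0)-u(0))=o\cdot\RR\tilde o$. Since the modes $u_n$ are real, \eqref{data} follows.
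\end{proof}

Our potentials are even in $\theta$. So $\GG_v$ is a symmetric matrix, and its entrywise imaginary part is the matrix of the kernel $\Im G_v^+$. It is therefore enough to make \eqref{data} the same for both media.

We now fix $\vartheta$ and $\gamma$. In the medium without shells, the $n$th component of $a_2^*$ for the true field is $\chi_n$ times that for the lossless solution, where
\[
 \chi_n=\chi_n^0+O(\gamma w_n),\qquad\chi_n^0=\frac{|n|+\Re N_n}{|n|+N_n}.
\]
We have $\chi_n^0\to1$ and $0<\arg\chi_n^0<\pi/2$. Choose $\vartheta\in(0,\pi/2)$ with $\vartheta+2\max\arg\chi_n^0<\pi$. By \eqref{rho}, for small $\gamma<\varepsilon_0$ there is $c>0$ such that
\begin{equation}\label{nd1}
 \Im(\chi_n\chi_m\varrho_n)\ge c\,w_n\quad(n,m\in\mathbb Z),\qquad \varkappa_j:=\frac{\Im(\chi_j\chi_{j-1}\varrho_j)}{\Im(\chi_j\chi_{j-1}\varrho_{j-1})}\in(0,2\mu]\quad(j\ge1).
\end{equation}
For small $\gamma$ the first inequality at $n=m=0$ also holds with $\varrho_0+(z_1-s_*)\varrho_0^2$ in place of $\varrho_0$. The numbers $\Im\chi_n$ and $\Im(\chi_n\chi_m)$ are analytic in $\gamma$ and positive at $\gamma=0$. Avoiding countably many $\gamma$, we may assume that none of them vanishes. Since $\chi_m\to1$, we then have
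\begin{equation}\label{nd2}
 \inf_m|\Im(\chi_n\chi_m)|>0\qquad\text{for each }n .
\end{equation}

\subsection{Means and half-differences}

Consider the lossless solutions in the two media with the same $f$ and with $b_2^*=0$. Unprimed coefficients now denote their means and primed ones their half-differences. Our basic variable is the mean amplitude reaching the core,
\[
 t=a_2^* .
\]
The blocks of shell $1$ are $A\pm A',\dots,D\pm D'$. Those of shell $2$ carry the subscript $2$. We have $\Lambda a_1^*=A_2t$ and $b_1^*=\hL C_2t$, and the same relations for the primed variables. Moreover,
\begin{align*}
 a_1'&=Aa_1^{*\prime}+A'a_1^*+Bb_1^{*\prime}+B'b_1^*,\\
 b_1'&=Ca_1^{*\prime}+C'a_1^*+Db_1^{*\prime}+D'b_1^* .
\end{align*}
Since $f'=0$, the boundary condition gives $a_0^{*\prime}=R_0b_0^{*\prime}$. The matrix $R_0$ is bounded, and it is diagonal if shell $0$ vanishes. Put $q=\hL_0(b_1'-CA^{-1}a_1')$. By \eqref{gap}, $b_0^{*\prime}=(1-\hL_0CA^{-1}\Lambda_0R_0)^{-1}q$. Hence
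\begin{equation}\label{KK}
 A^{-1}a_1'=Kq,\qquad U'=\widetilde Kq,
\end{equation}
with bounded $K,\widetilde K$. Without shells they are diagonal matrices $K_0,\widetilde K_0$. Eliminating $a_1^{*\prime}$, we obtain
\begin{equation}\label{vec}
\begin{aligned}
 (A_2+\Lambda A^{-1}B\hL C_2)\,t'&=-Y_*A_2t-\Lambda A^{-1}B'\hL C_2t+\Lambda Kq,\\
 q&=Z_*A_2t+\hL_0E'\hL C_2t+\hL_0E\hL C_2t',
\end{aligned}
\end{equation}
where
\begin{gather*}
 Y_*=\Lambda A^{-1}A'\Lambda^{-1},\qquad Z_*=\hL_0(C'-CA^{-1}A')\Lambda^{-1},\\
 E=D-CA^{-1}B,\qquad E'=D'-CA^{-1}B' .
\end{gather*}
Multiplication by $\Lambda^{-1}$ is understood entrywise. By Proposition~\ref{prop.dual}(i), $Y_*$ is supported in $\FF$ and $Z_*$ in $\PP$.

\section{Derivation of the nonuniqueness result}\label{sec.proof}

We shall arrange that $t'$, $U$ and $U'$ are given by well-behaved matrices applied to $t$. The difference of the data is then a quadratic form in $t$, whose principal part is $4\,t\cdot\beta t'$ with $t'\approx-A_2^{-1}Y_*A_2t$. Its entries in $\FF$ will be controlled by $Y_*$. Its entries in $\PP$ will be controlled by the commutator of $Y_*$ and $A_2$, except in finitely many rows, where we use $Z_*$.

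\subsection{The unknowns}

Write $j=|n|$ and $l=|m|$, and introduce the weights
\[
 \sd=\lambda^l2^{-|j-l|},\qquad\sz=\eta^j(\lambda/2)^l,\qquad\sw=w_l,\qquad
 \sy=\begin{cases}w_l&\text{on }\PP,\\ w_l\lambda^j/w_j&\text{on }\FF^\uparrow,\\ \sd&\text{on }\FF\setminus\FF^\uparrow.\end{cases}
\]
For a matrix, $O_\sd(\tau)$ means that its entries are $O(\tau\,\sd(n,m))$, and similarly for the other weights. Note that $\sz\le\sd$, and $\sw\le\sy\le\sd$ on $\FF^\uparrow$. The class $O_\sd$ is preserved by $\mathfrak B_{1/2}$ acting on the left. The classes $O_\sd$ and $O_\sz$ are preserved by $\mathfrak B_{\lambda/2}$ acting on the right. The class $O_\sw$ is preserved by bounded matrices acting on the left.

Four parameters remain. In the order of choice, they are a constant $M_0$, a large integer $L$, a large constant $M$, and a small $\delta>0$. \emph{All estimates below hold for $\delta<\delta_0(M_0,L,M)$, and the implied constants are independent of $L$, $M$ and $\delta$.} Put
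\[
 \varepsilon=\delta^3\lambda^{L/2},\qquad J=\Big\lfloor\frac{\ln(1/\delta)}{10\ln C_0}\Big\rfloor .
\]
Then $J\ge2L$, $C_0^J\le\delta^{-0.1}$, and $(e^2\eta)^{J/4}=O(\delta^{1.2})$ by \eqref{eta}.

Let $Y^0$ be the even matrix whose nonzero entries are given by
\begin{equation}\label{band}
 Y^0(-j,j-1)=\delta^2\lambda^j,\qquad Y^0(1-j,j)=-\varkappa_j\delta^2\lambda^j,\qquad j>L .
\end{equation}
Put
\[
 \PP^{\rm low}=\{(n,m)\in\PP:j\le\min(L,l)\},\qquad\PP^{(i)}=\PP^{\rm low}\cup\{(n,m)\in\PP:l\ge ij\},\quad i=2,4 .
\]
The unknowns are the entries of the following real matrices, which vanish outside the indicated sets:
\[
\begin{array}{lll}
 \xi&\text{on }\{(n,m)\in\PP:L<j\le l\},\quad&|\xi|\le1,\\
 P&\text{on }\FF^\uparrow,&|P|\le\delta^3\sy,\\
 S&\text{on }\PP^{\rm low},&|S|\le M\delta^3\sw,\\
 Y^1&\text{on }\FF^\uparrow,&|Y^1|\le\varepsilon\,\sd,\\
 Z^1&\text{on }\PP^{(4)},&|Z^1|\le\varepsilon\,\sz,\\
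 T^1&\text{on }\FF^\uparrow\cup\PP^{(2)},&|T^1|\le\varepsilon\,\sd,\\
 T^0&\text{on }\{l>4j\},&|T^0|\le M_0\delta\lambda^l .
\end{array}
\]
The first three will cancel the difference of the data, and the other four are auxiliary. These bounds define a countable product $\mathfrak K$ of compact intervals, which we equip with the product topology.

To a point of $\mathfrak K$ we assign three shells.

\emph{Shell 0} is given by Proposition~\ref{prop.bd} with $T=T^0$.

\emph{Shell 1} is the pair given by Proposition~\ref{prop.dual} with $\sigma=1/2$, the above $J$, and
\begin{equation}\label{T}
 T=\Lambda^{-1}(Y^0+P+Y^1)\Lambda+\hL_0^{-1}(S+Z^1)\Lambda+T^1 .
\end{equation}
This is admissible with $\tau=O(\delta^2)$, and $T=O_\sd(\delta^2)$. Indeed, $\PP^{(2)}\subset\PP_J$, and for $l\ge4j$ the entries of $\hL_0^{-1}Z^1\Lambda$ are at most $\varepsilon\eta^{l-3j}(\lambda/2)^l$.

\emph{Shell 2} is the shell $W^+$ given by Proposition~\ref{prop.dual} with $\sigma=\lambda/2$, $J=0$, $\tau=\delta$ and $T=X$, where the only nonzero entries of the even matrix $X$ are given by
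\begin{equation}\label{X}
 X(1-n,m)=\delta\lambda^{-n}w_m\,\xi(n,m),\qquad L<n\le m .
\end{equation}
This is admissible by the definition of $\mu$. Splitting the blocks as in that proposition, we have
\begin{equation}\label{sh2}
 A_2=\alpha+X,\quad C_2=H+V,\qquad\alpha-1,\ H=O(\delta^2),\quad X,\ V=O(\delta)\quad\text{in }\mathfrak B_{\lambda/2}.
\end{equation}
On nonzero indices $\alpha,V$ are supported in $\PP$ and $X,H$ in $\FF$. Moreover, $V(n,m)=0$ for $l\ge2j$.

We record the size of shell $1$. The remainders in Proposition~\ref{prop.dual}(iii) are $O(\delta^{3.8})$. The parts of $\dot B$ and $\dot C$ on $\UU_J$ are $O(\delta^{1.9})$, and they become $O(\delta^{3.1})$ after multiplication by $\hL^{1/2}$. Let the \emph{linear data} be the matrices $\dot A,\dots,\dot D$ described in (iii) for the matrix $\Lambda^{-1}(Y^0+P)\Lambda+\hL_0^{-1}S\Lambda$ in place of $T$, with zero entries on $\UU_J$. Then
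\begin{equation}\label{sh1}
\begin{gathered}
 (A,B,C,D)=(1,0,0,D^0)+O(\delta^{3.8})\quad\text{in }\mathfrak B_{1/2},\\
 (A',B'\hL^{1/2},\hL_0C',D')=(\text{their values for the linear data})+O(\varepsilon)=O(\delta^2\lambda^L).
\end{gathered}
\end{equation}

\subsection{The auxiliary equations}

At a general point of $\mathfrak K$ the matrices $Y_*$ and $Z_*$ may be unbounded. We therefore define
\[
 Y=\begin{cases}Y^0+P+Y^1&\text{on }\FF^\uparrow,\\Y_*&\text{elsewhere},\end{cases}\qquad
 Z=\begin{cases}S+Z^1&\text{on }\PP^{(2)},\\Z_*&\text{elsewhere}.\end{cases}
\]
By Proposition~\ref{prop.dual}(ii) and \eqref{T}, we have $Y=Y_*$ and $Z=Z_*$ as soon as
\begin{equation}\label{E1}
 T^1=(1-A^{-1})T^\rf\ \text{ on }\FF^\uparrow,\qquad T^1=CA^{-1}T^\rf\ \text{ on }\PP^{(2)} .
\end{equation}
The right-hand sides are $O_\sd(\delta^5)$ on all of $\mathfrak K$.

Let $\dot Z$ be the value of $\hL_0\dot C\Lambda^{-1}$ for the linear data. It equals $S$ for $j\le l$, and $\dot Z(m,n)=\eta^{5(l-j)}S(n,m)$ for $j<l$. In the weights $\sz$ and $\sw$ it is bounded by $\delta^3$ times a constant depending on $L$ and $M$. We claim that
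\begin{equation}\label{YZ}
 Y=Y^0+P+O_\sd(\varepsilon),\qquad Z=\dot Z+O_\sz(\varepsilon).
\end{equation}
For $Y$ this holds because $A^{-1}A'=T^\rf+O_\sd(\delta^5)$, and conjugation by $\Lambda$ decreases the entries with $j>l$. For $Z$, note that $l<2j$ on $\PP\setminus\PP^{(2)}$. There the factor $(e^2\eta^4)^j\eta^{-l}$ in $Z_*$ is at most $\eta^{j/2}\sz$, by \eqref{eta}. So the part on $\UU_J$ and the nonlinear remainders contribute $O_\sz(\delta^{3.1})$, while the entries of $\dot C$ obtained by symmetry from $Z^1$ and $T^1$ contribute $O_\sz(\varepsilon)$.

In analogy with \eqref{vec}, consider the system for two matrices $\YY,\ZZ$:
\begin{equation}\label{mat}
\begin{aligned}
 (A_2+\Lambda A^{-1}B\hL C_2)\,\YY&=-YA_2-\Lambda A^{-1}B'\hL C_2+\Lambda K\ZZ,\\
 \ZZ&=ZA_2+\hL_0E'\hL C_2+\hL_0E\hL C_2\YY .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem.coarse}
At every point of $\mathfrak K$ the system \eqref{mat} has a unique solution with $\YY=O_\sd(\delta^2)$, and
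\[
 \ZZ=Z+O_\sz(\delta^3\lambda^L),\qquad\YY^\rf=-Y+O_\sd(\delta^3\lambda^L).
\]
\end{lemma}

\begin{proof}
By \eqref{sh2}, the entries of $\hL^{1/2}C_2$ are $O(\delta(\lambda/2)^l)$. The same is true after multiplication on the right by a matrix $O_\sd(1)$. Such a bound survives multiplication on the left by a bounded matrix, and a further factor $\Lambda$ or $\hL_0$ on the left turns it into a bound with weight $\sz$.

Insert the second equation into the first. By these remarks the resulting equation is solved by a Neumann series in the class $O_\sd$, and $\YY=-Y^0+O_\sd(\delta^{2.5})$.

In $\ZZ-Z$ the term $Z(A_2-1)$ is $O_\sz(\delta^{3.5})$. The term containing $E'$ is $O_\sz(\delta^3\lambda^L)$ by \eqref{sh1}. So is the last term, since $Y^0$ is supported in $|j-l|=1$ and has norm $O(\delta^2\lambda^L)$. This proves the first estimate. The first equation now gives
\[
 \YY=-Y+[X,Y^0]+\Lambda K_0Z+O_\sd(\delta^3\lambda^L),\qquad[X,Y^0]=XY^0-Y^0X .
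\]
The second and third terms are supported in $\PP$, which proves the second estimate.
\end{proof}

Our next equations are
\begin{equation}\label{E2}
 Y^1=\YY+Y\ \text{ on }\FF^\uparrow,\qquad Z^1=Z-\ZZ\ \text{ on }\PP^{(4)} .
\end{equation}
They say that $\YY=-Y^0-P$ on $\FF^\uparrow$ and $\ZZ=S$ on $\PP^{(4)}$.

The last auxiliary equation makes each $U_n$ depend on only finitely many components of $t$. Regard the mean $a_1\in\ell^\infty$ as given. The transfer relations for shells $1$ and $2$, together with $b_2^*=b_2^{*\prime}=0$ and $a_1'=\Lambda_0R_0\hL_0b_1'$, are uniquely solved by a Neumann series. They give
\[
 t=\TT a_1,\qquad b_1=R_1a_1,\qquad\TT=A_2^{-1}\Lambda K_1,\qquad K_1-1,\ R_1=O(\delta).
\]
Fix $n$ and let $\Pi$ be the projection onto the indices $|m|\le4j$. Then
\[
 \Pi\TT\Pi=(\Pi A_2^{-1}\Pi)\Lambda(\Pi K_1\Pi)+O(\delta^2\eta^{4j}),
\]
so $\Pi\TT\Pi$ has an inverse of norm $O(\eta^{-4j})$ on the range of $\Pi$. Let $F_n^{\rm near}$ be the part $|m|\le2j$ of row $n$ of $F$. Define the row vectors
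\[
 \ell_n=F_n^{\rm near}\Lambda_0^{-1}+(\text{row $n$ of }F^-\hL_0R_1),\qquad\Sigma_n=\ell_n\Pi\,(\Pi\TT\Pi)^{-1}.
\]
Their $\ell^1$ norms are $O(\eta^{-8j})$ and $O(\eta^{-12j})$. Let $\Sigma$ be the matrix with rows $\Sigma_n$. Without shells $\Sigma=\Lambda^{-5}$, and in general
\begin{equation}\label{Sigma}
 \Sigma(n,m)=0\quad(l>4j),\qquad(\Sigma-\Lambda^{-5})(n,m)=O(\delta\eta^{-16j}).
\end{equation}
We require
\begin{equation}\label{E3}
 \text{row $n$ of }T^0=(\Sigma_n\TT-\ell_n)\Lambda_0\qquad\text{for all }n .
\end{equation}
By construction,
\[
 \Sigma_n\TT-\ell_n=\big(\Sigma_n(\TT-\Lambda)-\ell_n\big)(1-\Pi)=O(\delta\eta^{-12j}).
\]
So the right-hand side of \eqref{E3} is supported in $l>4j$, where it is $O(\delta\eta^{4l-12j})=O(\delta\lambda^l)$. This estimate uses only the boundedness of the matrices of shell $0$, so its constant is independent of $M_0$ for small $\delta$. We fix $M_0$ larger than this constant.

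If \eqref{E3} holds, then Proposition~\ref{prop.bd} and \eqref{gap} give $U_n=\ell_na_1+(\Sigma_n\TT-\ell_n)a_1$, that is,
\begin{equation}\label{USt}
 U=\Sigma t .
\end{equation}

\subsection{Improved decay}

The equations \eqref{E2} remove the slowly decaying entries of $\YY$ and $\ZZ$.

\begin{lemma}\label{lem.fine}
At a point of $\mathfrak K$ satisfying \eqref{E2},
\[
 \ZZ=\dot Z+O_\sw(\varepsilon),\qquad\YY=-Y^0-P+\Lambda K_0\dot Z+[X,Y^0]+O_\sy(\varepsilon).
\]
\end{lemma}

\begin{proof}
We use four estimates:
\begin{equation}\label{rules}
\begin{gathered}
 \hL^{1/2}V=O_\sw(\delta),\qquad O_\sd(1)\,X=O_\sw(\delta),\qquad X\,O_\sy(1)=O_\sw(\delta),\\
 \sum\nolimits_nw_n\,\sy(n,m)=O(w_m).
\end{gathered}
\end{equation}
The first follows from \eqref{eta}, since $V=0$ for $l\ge2j$. For the next two, recall that $|X(n,m)|\le\delta\lambda^{-j-1}w_l$ and that $X=0$ for $l\le j$. The second is then immediate. The third reduces to
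\[
 \sum_{j<i\le l}\lambda^{-j}w_i\,\frac{w_l\lambda^i}{w_i}+\sum_{i>\max(j,l)}\lambda^{-j}w_i\lambda^l=O(w_l).
\]
The fourth follows directly from the definition of $\sy$.

By \eqref{E2}, \eqref{YZ} and Lemma~\ref{lem.coarse}, $\YY^\rf=-Y^0-P+O_\sy(\varepsilon)$. Also $\ZZ=\dot Z$ on $\PP^{(4)}$. On the rest of $\PP$, and in column $0$, we have $l\le4j$ and hence $\sz=O(\sw)$. So $\ZZ=\dot Z+O_\sw(\varepsilon)$ there. Row $0$ of $\ZZ$ vanishes by Proposition~\ref{prop.dual}(i).

It remains to estimate $\ZZ^\rf$ and $\YY^\rp$ on nonzero indices. By Proposition~\ref{prop.dual}(i), the intermediate index $0$ does not contribute to these entries of \eqref{mat}. On nonzero indices $E$ is supported in $\PP$ and $E'$ in $\FF$. Therefore
\begin{align*}
 \ZZ^\rf&=ZX+\hL_0E'\hL V+\hL_0E\hL\,(V\YY^\rf+H\YY^\rp),\\
 (\alpha+\Lambda A^{-1}B\hL H)\,\YY^\rp&=-YX-X\YY^\rf-\Lambda A^{-1}\big(B'\hL V+B\hL V\YY^\rf\big)+(\Lambda K\ZZ)^\rp .
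\end{align*}
We have $\sum_nw_n|Y^0(n,m)|=O(\delta^2\lambda^Lw_m)$. With \eqref{sh1}, \eqref{YZ} and \eqref{rules}, the two equations take the form
\begin{align*}
 \ZZ^\rf&=O_\sw(\varepsilon)+O(\delta^2)\,\YY^\rp,\\
 (1+O(\delta^2))\,\YY^\rp&=[X,Y^0]+\Lambda K_0\dot Z+O_\sw(\varepsilon)+(\Lambda K\ZZ^\rf)^\rp ,
\end{align*}
where $O(\delta^2)$ stands for bounded matrices of that norm. The unknowns are multiplied only on the left. Solving for each column in $\ell^\infty$ gives the assertion.
\end{proof}

\subsection{The difference of the data}

At each point of $\mathfrak K$ define
\[
 \Theta=\begin{pmatrix}\Sigma\\1\end{pmatrix},\qquad\Theta'=\begin{pmatrix}\widetilde K\ZZ\\\YY\end{pmatrix},\qquad\Theta_\pm=\Theta\pm\Theta',
\]
and let $\EE$ be the symmetric part of
\begin{equation}\label{EE}
 \sum_\pm\pm\Big(\Theta_\pm^\top(\Im\RR)\Theta_\pm+\Im\big[(\RR\Theta_\pm)^\top\KK_\pm^c\,\RR\Theta_\pm\big]\Big),
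\end{equation}
where $\KK_\pm^c$ belongs to $v_\pm$. By Lemma~\ref{lem.coarse}, \eqref{Sigma} and the decay of $Q_n$, all sums converge absolutely, and so does $t\cdot\EE t$ for bounded $t$.

Suppose that \eqref{E1} and \eqref{E3} hold. The system \eqref{vec} then has a unique bounded solution, so $t'=\YY t$ and $q=\ZZ t$. By \eqref{KK} and \eqref{USt}, the outputs of the two lossless solutions are $\Theta_\pm t$. Lemma~\ref{lem.data} gives
\begin{equation}\label{diff}
 \Im(f\cdot\GG_{v_+}f)-\Im(f\cdot\GG_{v_-}f)=t\cdot\EE t .
\end{equation}

\begin{lemma}\label{lem.E}
At a point of $\mathfrak K$ satisfying \eqref{E2},
\begin{align}
 \EE(n,m)&=-c_{nm}w_n\big(P(n,m)+O(\varepsilon\,\sy(n,m))\big)&&\text{on }\FF^\uparrow,\label{Ea}\\
 \EE(n,m)&=2\eta^{-5j}\,\Im(\chi_n\chi_m)\,S(n,m)+O(\delta^3w_m)&&\text{on }\PP^{\rm low},\label{Eb}\\
 \EE(n,m)&=-c_{nm}w_nw_m\delta^3\big(\xi(n,m)+r_{nm}+O(\lambda^{L/2})\big)&&\text{for }L<n\le m .\label{Ec}
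\end{align}
Here the numbers $c_{nm}$ are bounded below by a positive constant independent of $L,M,\delta$, and $|r_{nm}|\le1/2$.
\end{lemma}

\begin{proof}
\textit{Step 1: expansion.} The first terms in \eqref{EE} add up to
\[
 2(\beta\YY+\YY^\top\beta)+2\big(\Sigma^\top\widetilde Q\widetilde K\ZZ+(\Sigma^\top\widetilde Q\widetilde K\ZZ)^\top\big).
\]
Let $\Theta_0$ be the value of $\Theta$ without shells, and put
\[
 \dot\Theta=\begin{pmatrix}\widetilde K_0\dot Z\\-Y^0-P+\Lambda K_0\dot Z\end{pmatrix}.
\]
By \eqref{Sigma} and the superexponential decay of $Q_n$, column $m$ of $\RR\Theta_0$ has $\ell^1$ norm $O(w_m)$, and that of $\RR(\Theta-\Theta_0)$ has $\ell^1$ norm $O(\delta w_m)$. The commutator $[X,Y^0]$ is $O_\sw(\delta^3)$ and vanishes in the rows $j<L$. Hence, by Lemma~\ref{lem.fine} and \eqref{rules}, column $m$ of $\RR\dot\Theta$ has $\ell^1$ norm $O(\delta^2\lambda^Lw_m)$, and that of $\RR(\Theta'-\dot\Theta)$ has $\ell^1$ norm $O(\varepsilon w_m)$.

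By \eqref{gap}, shell $1$ enters $\KK_\pm^c$ only through $A\pm A'$, $(B\pm B')\hL$, $\hL_0(C\pm C')$ and $D\pm D'$. The other two shells are $O(\delta)$. By \eqref{sh1}, $\KK_\pm^c$ is within $O(\delta)$ of its value without shells. Moreover, $\KK_+^c-\KK_-^c$ equals, up to $O(\varepsilon)$, its first variation in the direction of the linear data, which is $O(\delta^2\lambda^L)$.

Finally, for $j\le l$ we have $w_m\sy(m,n)\le w_n\sy(n,m)$ and $w_m\le\sy(n,m)$. Altogether,
\begin{equation}\label{exp}
 \EE=\dot\EE+2\big(\beta[X,Y^0]+[X,Y^0]^\top\beta\big)+O\big(\varepsilon\,w_n\,\sy(n,m)\big)\qquad(j\le l).
\end{equation}
Here $\dot\EE$ is the first variation of the difference of the two forms \eqref{data}, written in the variable $t$. It is taken at the radial medium $v_0$, in the direction of the linear data of shell $1$.

\textit{Step 2: the linear term.} The medium $v_0$ does not couple modes. So $\dot\EE(n,m)$ depends only on the $(n,m)$ and $(m,n)$ entries of the linear data. These are finitely many moments \eqref{lin}, and they are realized by an actual shell $W$. We may therefore use the Born formula. The true field in $v_0$ has the modes $\chi_nt_n(e_n^{s_*}+\varrho_ng_n^{s_*})$ for $s\le s_*$. Thus
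\[
 \dot\EE(n,m)=-2\,\Im\Big[\chi_n\chi_m\int W_{n-m}\,(e_n^{s_*}+\varrho_ng_n^{s_*})(e_m^{s_*}+\varrho_mg_m^{s_*})\,ds\Big].
\]
Put $\dot Y=Y^0+P$. By \eqref{lin},
\[
 \int g_n^{s_*}W_{n-m}e_m^{s_*}\,ds=\dot Y(n,m),\qquad\int e_n^{s_*}W_{n-m}e_m^{s_*}\,ds=-\eta^{-5j}\dot Z(n,m).
\]
The integral with two factors $g$ vanishes, except that it equals $2(z_1-s_*)P(0,0)$ for $n=m=0$. Hence
\[
 \dot\EE(n,m)=\begin{cases}-2\,\Im\big[\chi_n\chi_m\big(\varrho_n\dot Y(n,m)+\varrho_m\dot Y(m,n)\big)\big]&\text{on }\FF,\\[2pt]
 2\eta^{-5j}\,\Im(\chi_n\chi_m)\,\dot Z(n,m)&\text{on }\PP,\end{cases}
\]
with $\varrho_0+(z_1-s_*)\varrho_0^2$ in place of $\varrho_0$ at $n=m=0$. The matrix $Y^0$ contributes nothing, by the choice of $\varkappa_j$ in \eqref{nd1} and \eqref{band}. Since $[X,Y^0]$ is supported in $\PP$, \eqref{exp} and \eqref{nd1} give \eqref{Ea} and \eqref{Eb}.

\textit{Step 3: the commutator.} By \eqref{band} and \eqref{X}, $[X,Y^0]$ vanishes for $j>l$. For $L<n\le m$ we have $\dot\EE(n,m)=0$, and $[X,Y^0](n,m)$ consists of four products. The main one is
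\[
 -Y^0(n,1-n)\,X(1-n,m)=-\delta^3w_m\,\xi(n,m).
\]
The other three satisfy
\begin{align*}
 |Y^0(n,-n-1)\,X(-n-1,m)|&\le(2\mu/\lambda)\,\delta^3w_m,\\
 |X(n,-m-1)\,Y^0(-m-1,m)|&\le\mu\,\delta^3w_m,\\
 |X(n,1-m)\,Y^0(1-m,m)|&\le4\lambda\,\delta^3w_m .
\end{align*}
In the last line we used that the product vanishes unless $m\ge n+2$. Since $2\mu/\lambda+\mu+4\lambda\le1/2$ and $\beta_n$ is comparable to $w_n$, \eqref{exp} gives \eqref{Ec}.
\end{proof}

\subsection{Proof of Theorem \ref{thm.main}}

Choose $L$ so large that three conditions hold. The bounds $O(\delta^3\lambda^L)$ in Lemma~\ref{lem.coarse} are at most $\varepsilon$. The error in \eqref{Ea} is less than $\delta^3\sy$. The last error in \eqref{Ec} is less than $1/2$. Next, using \eqref{nd2}, choose $M$ so large that the first term in \eqref{Eb} dominates the second whenever $|S(n,m)|=M\delta^3w_m$. Finally let $\delta$ be small.

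We define a map $\Psi:\mathfrak K\to\mathfrak K$. Its components $T^1$, $Y^1$, $Z^1$, $T^0$ are the right-hand sides of \eqref{E1}, \eqref{E2} and \eqref{E3}. We have seen that they obey the bounds defining $\mathfrak K$.

Each pair $(n,m)$ with $|n|\le|m|$ carries exactly one of the remaining unknowns $P(n,m)$, $S(n,m)$, $\xi(n,m)$. Call it $x_{nm}$, and let $\sigma_{nm}=\pm1$ be the sign of its coefficient in Lemma~\ref{lem.E}. The corresponding component of $\Psi$ is the point of the allowed interval nearest to
\[
 x_{nm}-\sigma_{nm}\,\EE(n,m).
\]

The map $\Psi$ is continuous. Indeed, the shells depend continuously in norm on the point of $\mathfrak K$. So do their transfer matrices, the bounded matrices built from them, and each row $\Sigma_n$. The entries of $\YY$, $\ZZ$ and $\EE$ are series of continuous functions, which converge uniformly on $\mathfrak K$ by \eqref{Sigma} and the bounds in the proof of Lemma~\ref{lem.coarse}. By the Schauder--Tychonoff theorem, $\Psi$ has a fixed point.

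At the fixed point \eqref{E1}, \eqref{E2} and \eqref{E3} hold, so Lemma~\ref{lem.E} applies. Suppose that $\EE(n,m)\ne0$ for some $|n|\le|m|$. Then $x_{nm}$ is an endpoint of its interval, and $\sigma_{nm}\EE(n,m)$ and $x_{nm}$ have opposite signs. But at an endpoint they have the same sign, by Lemma~\ref{lem.E} and the choice of $L$ and $M$. Hence $\EE=0$, and \eqref{equal} follows from \eqref{diff}.

The two potentials are different, because $A'(-j,j-1)=\delta^2\lambda^j/\eta\ne0$ for $j>L$. They differ only in shell $1$, which is at a positive distance from $\partial\Omega$. The functions $v_\pm-v_0$ are real and are $O(\delta)$ in $L^\infty$, and $\delta$ can be taken arbitrarily small. This proves Theorem~\ref{thm.main}.\qed

\section{Conclusions}

We have shown that in the plane, at any frequency, the imaginary part of the Green function on one enclosing circle does not determine an absorbing medium. Neither knowledge of the absorption, nor its smallness, nor closeness to a reference medium restores uniqueness in general. A uniqueness theorem for all bounded absorbing media in a disc therefore needs additional data, such as the second measurement surface used in \cite{AHN2,MH}.

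The exterior entered the proof only through the three properties of $N_n$ listed after \eqref{Nn}. The construction thus applies to any rotationally symmetric radiation condition with these properties. The absorption is essential: the control of the data in Lemma~\ref{lem.E} rests on $\beta_n>0$, so the construction gives no lossless example.

Our result has limits. The media are specially constructed, and we make no claim about typical absorbing media or about several frequencies at once. The duality used for the middle shell is two-dimensional. The corresponding question for a sphere in $\mathbb R^3$, which is the case relevant to helioseismology, is not settled here.

\end{document}
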